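# Bandwidth-limited concentration in a dispersive matter-wave Fabry-Pérot cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light in a resonantly modulated cavity collapses exponentially onto a fixed point trajectory that acts as a white hole horizon. A recent experiment saw the onset of this collapse with matter waves in an optical lattice, but atoms on the trajectory were soon Doppler shifted out of their band, and band curvature produced extra trajectories. We show theoretically that both limitations can be removed. For a band of arbitrary curvature, we construct a potential that accompanies the mirror motion and restores the quasimomentum of every resonant atom after each round trip, to all orders in the drive amplitude. These atoms obey a one-dimensional Floquet map with permanent horizons. With the fixed mirror suitably shaped, we prove from the single-band Schrödinger equation that a diffuse cloud of relative energy spread $\delta$ contracts exponentially to a fraction of order $\delta$ of the cavity. No drive can improve on this scaling. A single cavity mode is gathered onto a number of lattice sites that does not grow with the cavity length. To leading order the compensation can be a uniform oscillating force, about 5% of the one the experiment already uses to load the band.

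---

*Introduction* | A cavity whose length oscillates at its round-trip frequency gathers the light inside it into pulses that shorten exponentially [1–3]. The effect is described by a Floquet map, which sends the position of a ray to its position one drive period later. The stable and unstable fixed points of this map behave as white hole and black hole horizons, and running the map forward and backward compresses and restores a signal [3]. The same structure governs driven conformal field theories [4], whose energy peaks have now been seen on a quantum processor [5]. Tanlimco *et al.* [6] reached the required mirror speeds by using atoms in an excited Bloch band as the wave and sheets of light as the mirrors. They observed a diffuse cloud gathering on the predicted trajectory, as well as higher-order resonances and stroboscopic time reversal.

The photonic picture, however, relies on a dispersion that stays linear at all frequencies. In Ref. [6], the atoms nearest the stable trajectory were the first to be lost, because repeated blue shifts carried them to the edge of the Brillouin zone. Other atoms collected on trajectories with no photonic counterpart. Huang, Clerk, and Martin [7] had likewise found that curvature cuts off exponential concentration in a driven lattice cavity, leaving Floquet wave packets of fixed width. Exponential Floquet dynamics also occurs in scale-invariant nonrelativistic systems [8], but a Bloch band has no such symmetry.

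Here we show that a Bloch band supports permanent horizons if the drive modulates the round-trip time without changing the energy. Our starting point is fast-forward driving [9], in the form developed for parabolic dispersion by Jarzynski *et al.* [10]. It guides one energy shell through a rapid deformation, with the side effect that particles end up unevenly distributed along the shell [10,11]. We extend the construction to curved bands and repeat it at resonance, so that this redistribution accumulates into the photonic horizon dynamics. We then shape the fixed mirror so that the concentration continues to the limit set by the energy spread of the cloud. All results are analytical, and their proofs are in the Supplementary Information (SI).

*Theory* | We consider noninteracting atoms in one band,

$$H=E(q)+V(x,t).\tag{1}$$

The dispersion $E(q)$ is smooth and even, with a nondegenerate minimum $E(0)=0$. The group velocity $v=E'$ is positive between $q=0$ and the zone edge $q_{\rm B}=\hbar k_{\rm L}$. This covers the $D$ band of Ref. [6]. The static potential $U(x)$ vanishes between two smooth mirrors. Resonant atoms have energy $E_0=E(q_0)$, speed $v_0$, and round-trip time $T$, and we define $L_0=v_0T/2$.

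Moving one mirror rigidly cannot sustain a white hole. If the mirror moves inward with speed at least $w_0$ throughout a collision, then (SI 2.1)

$$\frac{q_{\rm out}}{q_{\rm in}}\ge\frac{v_{\max}+w_0}{v_{\max}-w_0},\tag{2}$$

where $v_{\max}$ is the largest speed in the band. On the predicted stable trajectory $w_0=\pi Av_0$, with $A$ the fractional modulation of the length. Reference [6] has $A=1.45\times10^{-2}$, $q_0=0.74\,q_{\rm B}$, and $v_0\approx v_{\max}$. An atom that stays on this trajectory therefore reaches the zone edge after about $\ln(q_{\rm B}/q_0)/2\pi A=3.3$ cycles.

Where $v$ is constant, a reflection shortens a pulse by the same factor by which it raises $q$. The photonic mechanism can thus supply a total contraction of only $q_{\rm B}/q_0=1.35$, however cold the cloud or long the cavity. Any further bunching must come from curvature.

This blue shift is avoidable. Liouville's theorem requires the *spread* of quasimomenta to grow as a pulse shortens, but it places no condition on their mean.

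*Driving procedure* | We label points of the static cavity by $y$ and displace them to

$$x=y+\xi(y,t),\qquad \xi=AL_0\,\chi(y)\cos(\Omega t-\phi),\tag{3}$$

with $\Omega=2\pi p/T$ for integer $p$. The smooth profile $\chi$ equals one at the right turning point. It vanishes on the left mirror and on an adjoining flat stretch containing a reference plane $x_*$.

The static energy shell is $q=\pm u_0(y)$, where $E(u_0)+U(y)=E_0$. Let $J=1+\partial_y\xi$ be the local stretch and $w=\partial_t\xi$ the local velocity. We define $u(x,t)$ and $r(x,t)$ by

$$u=\frac{u_0(y)}{J},\qquad \frac{E(r+u)-E(r-u)}{2u}=w,\tag{4}$$

and apply the potential

$$V(x,t)=E_0-\frac{E(r+u)+E(r-u)}{2}-\int_{x_*}^{x}\partial_t r(x',t)\,dx'.\tag{5}$$

This describes a moving right mirror together with a compensating potential in front of it. For parabolic dispersion it reduces to the potential of Ref. [10].

We call the drive *admissible* if $J>0$ and Eq. (4) has a solution on which the atoms outrun the deformation (SI 2.2). This is the analogue of a subluminal mirror. It holds in every band below some finite amplitude, and the amplitude may be ramped on smoothly.

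The second ingredient is static. We shape the left mirror so that atoms leaving $x_*$ on the stable trajectory return after exactly $T$, for all energies in a finite window around $E_0$. The idea is that of the reflectron [12], and the method is Abel's reconstruction of a potential from its period [13]. SI 2.5 shows that such a mirror exists for the driven cavity in any band.

*Results* | Our first result is that the potential (5) makes the Floquet map one-dimensional again. For every admissible drive, a ray that starts on the energy shell remains exactly on the curve $q=r\pm u$ at all times. In particular, it crosses $x_*$ with quasimomentum $\pm q_0$ on every pass. Its successive rightward crossing times obey

$$t_{n+1}=t_n+\tau(t_n),\tag{6}$$

where the round-trip time $\tau$ is smooth and periodic, with $1+\tau'>0$.

Whenever $\tau-T$ has zeros and all are simple, these zeros are alternating white hole and black hole horizons. Every ray on the shell, apart from the black hole rays themselves, converges exponentially to a white hole $t_*$. The contraction per cycle tends to $1/\lambda=1+\tau'(t_*)$. The convergence never terminates, and no other trajectories attract rays on the shell.

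For weak driving, Eq. (6) takes the photonic form. In terms of the drive phase $\alpha_n$ at the $n$th reflection (SI 2.4),

$$\alpha_{n+1}=\alpha_n+2\pi p\,gA\sin\alpha_n+O(A^2).\tag{7}$$

The band enters only through a number $g$, which can always be made nonzero by the choice of $\chi$. There are then exactly $p$ pairs of horizons. For thin mirrors,

$$g=1+\beta_0(2\gamma-1),\qquad \gamma=\int\chi'(y)\cos\frac{\Omega(L_0-y)}{v_0}\,dy,\tag{8}$$

where $\beta_0=q_0E''(q_0)/v_0$ and $y$ is measured from the left mirror. Choosing $\gamma=1/2$ gives $g=1$ for any curvature. For $p=1$, the continuum solution of Eq. (7) is then $\tan(\alpha_n/2)=e^{2\pi An}\tan(\alpha_0/2)$, the map derived for photons in Refs. [3,6].

Our second result includes finite energy spread and wave mechanics. Let the cavity span $N=L_0/d$ lattice sites, with all potentials fixed as functions of $x/L_0$ and $t/T$. Suppose there is one white hole, and choose the time origin so that it passes $x_*$ at $t=nT$. The initial state may be pure or mixed. We assume that its rms energy deviation from $E_0$ is at most $\delta E_0$, with $\delta\ge1/N$. We also assume that it is *diffuse*: as $\delta\to0$, its Wigner function tends to a distribution on the shell with no point mass. A uniformly filled cavity and a single cavity mode both qualify.

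With the shaped left mirror, for every $\epsilon>0$ there is a constant $C$, independent of $\delta$ and $N$, such that for all sufficiently small $\delta$,

$$\mathrm{Prob}\big(|x-x_*|\le C\lambda^{-n}L_0\ \text{at}\ t=nT\big)\ \ge\ 1-\epsilon
\qquad\text{for}\quad C\le\lambda^n\le\frac{1}{C\delta}.\tag{9}$$

This holds for the full Schrödinger evolution under Eq. (1) (SI 3). Nearly all the atoms thus contract at the rate of the Floquet map for about $\ln(1/\delta)/\ln\lambda$ cycles, reaching a width of order $\delta L_0$. The fixed Doppler limit $q_{\rm B}/q_0$ is replaced by a contraction of order $1/\delta$. For a single mode $\delta\sim1/N$, so the final number of occupied sites is independent of the cavity length.

This scaling is optimal. No unitary evolution can confine a uniform mixture of modes with spread $\delta$ to fewer than of order $\delta N$ sites. If the left mirror is left unshaped, the same proof still gives a width of order $\sqrt\delta\,L_0$.

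The concentration can also be undone exactly on the shell. Once the atoms are moving rightward near $x_*$, they share the quasimomentum $q_0$, so a common impulse $-2q_0$ reverses each of them. Playing $V(x,t)$ backward then makes these rays retrace their paths, at any admissible amplitude and any curvature.

Finally, the leading part of the compensation can be very simple. For thin mirrors and $p=1$, let the deformation fill the cavity with $\chi=\sin^2(\pi y/2L_0)$. To first order in $A$, Eq. (5) is then the mirror motion of Ref. [6] plus a uniform oscillating tilt,

$$V_1=F_0\,x\cos(\Omega t-\phi),\qquad F_0=\frac{\pi}{2}Aq_0\Omega,\tag{10}$$

and $g=1-\beta_0$. The parameters of Ref. [6], with $\Omega/2\pi=95.5$ Hz, give $F_0\approx10\,\hbar k_{\rm L}\,\mathrm{s}^{-1}$. This is 5.4% of the force that drives the 10.70 ms Bloch oscillations used there for band loading. To this order, resonant atoms stay below $q_0(1+\pi A)\approx0.77\,\hbar k_{\rm L}$, well short of the zone edge.

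*Discussion* | Horizon dynamics therefore does not require a linear dispersion. It is enough that the drive preserve one energy shell. An attractor on that shell is compatible with Liouville's theorem, as in Mañé's embedding of arbitrary flows in Hamiltonian systems [14]. In the full phase space the white hole is a saddle point. Equation (5) aligns its contracting direction with position, and the shaped mirror aligns its expanding direction with quasimomentum. Time lenses [15] can also produce bandwidth-limited pulses, but they do so through a dispersive focus and have no horizons. The present mechanism works even where the curvature vanishes.

These results are predictions within the single-band model, which omits interactions and interband tunneling. We have not evaluated the constant in Eq. (9), and that bound applies at stroboscopic times, between which curvature can broaden the pulse. The tilt (10) cancels the Doppler shift only to first order, and the exact statements need the full potential (5). Large contraction also needs a narrow momentum distribution. For the spread of $0.1\,\hbar k_{\rm L}$ used to model Ref. [6], state counting limits any drive to a contraction of roughly ten, whereas that cavity spans $N\approx1280$ sites. A direct first test would be to add the tilt (10) and measure the survival in the $D$ band of atoms launched on the stable trajectory.

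---

# Supplementary Information

## 1. Methods

Smooth means infinitely differentiable. On each mirror, $U$ rises with nonzero slope from zero to a value above $E_0$ and then levels off. The shell $H_0\equiv E(q)+U(x)=E_0$, with $0<q_0<q_{\rm B}$, is therefore a single smooth closed curve. Section 2 treats rays, which obey $\dot x=v(q)$ and $\dot q=-\partial_xV$. Section 3 treats waves. We use three standard results.

**(i)** A smooth function that is even in $u$ is a smooth function of $u^2$, also in the presence of parameters [16].

**(ii)** If a smooth map of the line has $\Lambda(0)=0$ and $\Lambda'(0)=\lambda>1$, then near zero there is a smooth $K$ with $K(0)=0$, $K'(0)=1$, and $K\circ\Lambda=\lambda K$ [17].

**(iii)** Measure $x$ in units of $L_0$, $q$ in units of $\hbar/d$, and $t$ in units of $T$. The effective Planck constant is then $h=1/N$. Let $\hat s=\mathrm{Op}(s)$ be the Weyl operator of a function $s(x,q)$ that is periodic in $q$ and bounded with all its derivatives. Let $\mathcal U$ be the propagator over a fixed time, and $\mathcal P$ the corresponding ray map. Then, in operator norm [18],

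$$\hat s_1\hat s_2=\mathrm{Op}(s_1s_2)+O(h),\qquad \|\hat s\|\le\sup|s|+O(h),\qquad \mathcal U^\dagger\hat s\,\mathcal U=\mathrm{Op}(s\circ\mathcal P)+O(h).\tag{S1}$$

The last relation is Egorov's theorem. We apply it only over times that are independent of $h$.

## 2. Dispersive Cavity Model

### 2.1 Rigid Mirror

During a collision with a rigid right mirror $U(x-z(t))$, we have $\dot q=-U'\le0$ and $dH/dt=\dot z\,\dot q$. Suppose the atom enters with $q_{\rm in}$ and leaves with $-q_{\rm out}$, without reaching the zone edge. If $\dot z\le-w_0$ throughout, integration gives

$$E(q_{\rm out})-E(q_{\rm in})\ge w_0\,(q_{\rm in}+q_{\rm out}).\tag{S2}$$

The left side is at most $v_{\max}(q_{\rm out}-q_{\rm in})$, which proves Eq. (2). After $n$ such collisions, $q_n\ge q_0e^{2nw_0/v_{\max}}$.

If $\dot z=-w_0$ and $v$ is constant between $q_{\rm in}$ and $q_{\rm out}$, then $q_{\rm out}/q_{\rm in}=(v+w_0)/(v-w_0)$. Two rays arriving a time $\Delta t$ apart leave a time $\Delta t\,(v-w_0)/(v+w_0)$ apart. The accumulated contraction is therefore $q_n/q_0\le q_{\rm B}/q_0$.

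### 2.2 Transport of the Energy Shell

Define

$$\Sigma=\frac{E(r+u)+E(r-u)}{2},\qquad \Delta=\frac{E(r+u)-E(r-u)}{2u},\qquad m(r,u)=\frac{v(r+u)-\Delta}{u}.\tag{S3}$$

By (i), $\Sigma$ and $\Delta$ are smooth in $(r,u^2)$. The function $m$ is smooth because its numerator vanishes at $u=0$.

A drive is admissible if $J>0$ and the equation $\Delta=w$ has a continuous solution $r$, zero in the undriven region, with $m(r,\pm u)>0$. For $u>0$ the last condition reads $v(r-u)<w<v(r+u)$. Note that $\partial_r\Delta=[m(r,u)+m(r,-u)]/2$.

At $A=0$ the solution is $r=0$, and $m(0,u)=v(u)/u$ is bounded away from zero for $|u|\le q_0$. The implicit function theorem therefore gives admissibility for all sufficiently small $A$. For $E=q^2/2M$ one has $m=1/M$, so only $J>0$ is needed.

For any admissible drive, the same theorem makes $r$ a smooth function of $(w,u^2)$. By (i) and $E''(0)>0$, $u_0^2$ is smooth in $y$ up to the turning points. Hence $V$ is smooth up to the turning points, and we continue it smoothly and periodically beyond them until it levels off. In the undriven region, $r=0$ and $V=E_0-E(u_0)=U$.

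The relation $u\,dx=u_0(y)\,dy$ says that $u$ is a density carried by the velocity field $w$. It therefore obeys a continuity equation, in which $uw=u\Delta$. Differentiating Eq. (5) gives a second equation:

$$\partial_tu+\partial_x(u\Delta)=0,\qquad \partial_tr+\partial_x\Sigma=-\partial_xV.\tag{S4}$$

For $q_\pm=r\pm u$ we have $E(q_\pm)=\Sigma\pm u\Delta$. Adding and subtracting Eqs. (S4) thus yields

$$\partial_tq_\pm+v(q_\pm)\,\partial_xq_\pm=-\partial_xV.\tag{S5}$$

This states that the ray flow is tangent to the surface $q=q_\pm(x,t)$. The two branches join smoothly at the turning points, where tangency follows by continuity. The surface is therefore invariant. Periodicity was not used, so an admissible ramp of the amplitude carries the static shell exactly onto the driven one.

### 2.3 Motion on the Shell

Let $(y(\sigma),u_0(\sigma))$ be the static orbit, with $\sigma$ the time since the right turning point. From here on, $u_0$ and $u=u_0/J$ carry the sign of the branch. The variable $\sigma$, taken modulo $T$, also labels points on the driven shell. From $\dot x=v(r+u)=w+Jv(u_0)\dot\sigma$ we obtain the exact equation

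$$\dot\sigma=\frac{v(r+u)-w}{J\,v(u_0)}=\frac{m(r,u)}{J^2\,m(0,u_0)}.\tag{S6}$$

The right side is smooth and positive, including at the turning points. Every ray therefore circulates, and the map between successive crossings of $x_*$ is smooth with positive derivative. This proves Eq. (6).

The fixed points of $f(t)=t+\tau(t)-T$ are the zeros of $\tau-T$. If they are simple, $\tau'$ alternates in sign between them. In each interval between neighboring zeros, $f$ is increasing and $f(t)-t$ has one sign. The iterates thus converge monotonically to the endpoint with $\tau'<0$, where $f'=1/\lambda\in(0,1)$.

### 2.4 Weak Resonant Drive

To first order, $r=\xi_tu_0/v(u_0)$ and $u=u_0(1-\xi_y)$, where subscripts on $\xi$ denote derivatives. With $\beta=u_0E''(u_0)/v(u_0)$, Eq. (S6) becomes

$$\dot\sigma=1-(1+\beta)\,\xi_y-\frac{1-\beta}{v(u_0)}\,\xi_t+O(A^2).\tag{S7}$$

This is regular at the turning points, since $1-\beta=O(u_0^2)$.

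Let $t_{\rm m}$ be the time at which an unperturbed ray leaving $x_*$ at $t_n$ would turn. We integrate Eq. (S7) over one orbit with $t=t_{\rm m}+\sigma$. Because $y$ and $\beta$ are even in $\sigma$, while $v(u_0)=-\mathrm{sgn}(\sigma)|v|$, the result is

$$\tau-T=AT\,g\cos(\Omega t_{\rm m}-\phi)+O(A^2),\tag{S8}$$

$$g=v_0\int_0^{T/2}\left[(1+\beta)\,\chi'\cos\Omega\sigma+\frac{1-\beta}{|v|}\,\Omega\chi\sin\Omega\sigma\right]d\sigma.\tag{S9}$$

Setting $\alpha=\Omega t_{\rm m}-\phi+\pi/2$ gives Eq. (7) modulo $2\pi$. Equation (S6) is smooth in $A$, so the derivative of the remainder is also $O(A^2)$. For $g\ne0$ and small $A$, $\tau-T$ therefore has exactly $2p$ zeros per period $T$, all simple.

One can achieve $g>0$ in any band. Let $\chi$ rise monotonically from zero to one within $|\sigma|<\sigma_0$. As $\sigma_0\to0$, $\beta\to1$ in this range and the second term of Eq. (S9) tends to zero. The first term is at least $v_0/\max_{|\sigma|<\sigma_0}|v|$, which diverges.

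For thin mirrors with $\chi'$ supported in the flat region, we may set $\beta=\beta_0$ and $y=L_0-v_0\sigma$. The first term of Eq. (S9) is then $(1+\beta_0)\gamma$. Integration by parts turns the second into $(1-\beta_0)(1-\gamma)$. Their sum is Eq. (8).

In the flat region, the first-order part of Eq. (5) is

$$V_1=AL_0q_0v_0\cos(\Omega t-\phi)\left[\chi'(x)+\frac{\Omega^2}{v_0^2}\int_0^x\chi\,dx'\right].\tag{S10}$$

For $\chi=\sin^2(\pi x/2L_0)$ and $\Omega=\pi v_0/L_0$, the bracket equals $\pi^2x/2L_0^2$ and $\gamma=0$. This gives Eq. (10) and $g=1-\beta_0$. The quasimomenta $|q_\pm|=q_0(1-\xi_y\pm\xi_t/v_0)$ oscillate about $q_0$ with amplitude $\pi Aq_0\sin(\pi x/2L_0)\le\pi Aq_0$.

### 2.5 Shape of the Fixed Mirror

Let the white hole cross $x_*$ at $t=0$. A ray leaving $x_*$ rightward at that instant, with energy $E$ near $E_0$, comes back from the right mirror at a time $D(E)$ with an energy $\Lambda(E)$. Both functions are smooth, and $\Lambda(E_0)=E_0$.

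The round-trip map of $(t,E)$ preserves area and leaves the line $E=E_0$ invariant. Its Jacobian on that line is triangular, so $\Lambda'(E_0)=\lambda$. In particular, $\Lambda$ is locally invertible. All these rays complete their round trip at $t=T$ if the time spent to the left of $x_*$ equals $T-D(\Lambda^{-1}(E))$ at each energy $E$ near $E_0$.

The actual time spent there is

$$\tau_{\rm L}(E)=2\ell\,q'(E)+2\int_0^E\rho(U)\,q'(E-U)\,dU.\tag{S11}$$

Here $\ell$ is the flat distance to the left mirror, $\rho=|dx/dU|$ describes its shape, and $q(E)$ inverts the dispersion. By (i), $q'(E)=\kappa(E)/\sqrt E$ with $\kappa$ smooth and $\kappa(0)>0$.

The required correction to $\tau_{\rm L}$ is smooth, and it vanishes at $E_0$ because the white hole is a fixed point. Multiply it by $\zeta((E-E_0)/\nu)$, where $\zeta$ is a smooth cutoff equal to one on $[-1,1]$ and supported in $(-2,2)$. Call the product $\tau_1$. Since $\tau_1(E_0)=0$, the derivative $\tau_1'$ is bounded uniformly as $\nu\to0$.

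We seek a change $\rho_1$ of the shape, supported above $E_1=E_0-2\nu$, such that

$$2\int_{E_1}^E\rho_1(U)\,\frac{\kappa(E-U)}{\sqrt{E-U}}\,dU=\tau_1(E),\qquad E\le E_0+2\nu.\tag{S12}$$

Convolution with $E^{-1/2}$ is injective. Applying it and differentiating gives the equivalent equation

$$2\pi\kappa(0)\rho_1(E)+2\int_{E_1}^EG'(E-U)\rho_1(U)\,dU=\int_{E_1}^E\frac{\tau_1'(U)\,dU}{\sqrt{E-U}},\tag{S13}$$

where $G(E)=\int_0^1\kappa(Es)\,[s(1-s)]^{-1/2}ds$ is smooth.

This is a Volterra equation of the second kind. It has a unique smooth solution, which vanishes near $E_1$. The right side is $O(\sqrt\nu)$, so Grönwall's inequality gives $\rho_1=O(\sqrt\nu)$. For a sufficiently small fixed $\nu$, $\rho+\rho_1$ is positive and defines a smooth monotonic mirror, which we continue smoothly above $E_0+2\nu$.

The round trip now takes exactly $T$ for all returning energies with $|E-E_0|\le\nu$. Since $\tau_{\rm L}(E_0)$ is unchanged, so is the map (6).

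## 3. Wave Dynamics

### 3.1 Coordinates at the White Hole

Let $\theta=(x-x_*)/L_0$ and $\eta=(q-q_0)/q_0$, and let $\mathcal P:(\theta,\eta)\mapsto(\theta',\eta')$ be the area-preserving ray map from $t=0$ to $t=T$. Near the origin, the axis $\eta=0$ is invariant by Sec. 2.2, and the axis $\theta=0$ is invariant by Sec. 2.5.

On the second axis the map has derivative $\lambda$ at the origin, so (ii) linearizes it with a function $K$. We replace $(\theta,\eta)$ by $(\theta/K'(\eta),K(\eta))$, which preserves area and both axes, and keep the same names.

Now $\eta'-\lambda\eta$ vanishes on both axes. On $\theta=0$ we have $\theta'=0$, and area preservation gives $\partial\theta'/\partial\theta=1/\lambda$ there. Hence, with smooth functions $a$ and $b$,

$$\theta'=\lambda^{-1}\theta+a\,\theta^2,\qquad \eta'=\lambda\eta+b\,\theta\eta.\tag{S14}$$

Fix a box $|\theta|,|\eta|\le\mu$ small enough that on it

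$$|\lambda^{-1}+a\theta|\le\lambda^{-7/8},\qquad |\lambda+b\theta|\le\lambda^{9/8}.\tag{S15}$$

Extend $\theta$ and $\eta$ to compactly supported smooth functions, unchanged on the box and its image. Choose a smooth cutoff $0\le c\le1$, supported in the box and equal to one for $|\theta|\le\lambda^{-1/2}\mu$, $|\eta|\le\mu/2$. By Eq. (S15), $(1-c\circ\mathcal P)\,c$ vanishes near $\eta=0$. It is therefore a smooth multiple of $\eta$.

### 3.2 Capture of the Initial State

We write the argument for a pure initial state $\psi$. For a mixed state, replace $\psi$ by the square root of the density matrix and use the Hilbert–Schmidt norm. Below, $C$ denotes constants independent of $h$, $\delta$, and $n$. Recall that $h\le\delta$.

Fix $\epsilon_1>0$. Exactly one point of the static shell is carried by the ramp onto the black hole. Since $\psi$ is diffuse, some closed arc avoiding that point has limiting weight greater than $1-\epsilon_1^2$.

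By Sec. 2.3, the ramp followed by a fixed number of cycles maps this arc into the interior of the region $c=1$. Denote this ray map by $\mathcal P_0$ and its propagator by $\mathcal U_0$. By continuity, $\mathcal P_0$ maps a neighborhood of the arc into the same region. Choose a smooth cutoff $0\le c_0\le1$, supported in that neighborhood and equal to one on the arc, and put $\varphi_0=\mathcal U_0\hat c_0\psi$. For small $\delta$,

$$\|\mathcal U_0\psi-\varphi_0\|\le\epsilon_1,\qquad \|(1-\hat c)\varphi_0\|\le Ch.\tag{S16}$$

The function $(\eta\circ\mathcal P_0)\,c_0$ vanishes on the static shell, so it is a smooth multiple of $H_0-E_0$. Equation (S1) and the assumed energy spread then give $\|\hat\eta\varphi_0\|\le C\delta$.

### 3.3 Exponential Contraction

Let $\mathcal U$ be the one-cycle propagator. Define $\varphi_{n+1}=\mathcal U\hat c\,\varphi_n$ and write $[s]_n=\|\hat s\varphi_n\|$. We consider only $n$ with $\lambda^n\le1/\delta$. Then $n=O(\ln h^{-1})$, so $(1+Ch)^n$ and $\|\varphi_n\|$ stay bounded.

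Equation (S1) gives $\hat s\,\mathcal U\hat c=\mathcal U\,\mathrm{Op}[(s\circ\mathcal P)c]+O(h)$. We apply this to $s=\theta^2$, $\theta\eta$, $\theta$, and $\eta$, and use Eqs. (S14) and (S15). For small $h$,

$$\begin{aligned}
{}[\theta^2]_{n+1}&\le\lambda^{-3/2}[\theta^2]_n+Ch,\\
{}[\theta\eta]_{n+1}&\le\lambda^{1/2}[\theta\eta]_n+Ch,\\
{}[\theta]_{n+1}&\le\lambda^{-1}(1+Ch)[\theta]_n+C[\theta^2]_n+Ch,\\
{}[\eta]_{n+1}&\le\lambda(1+Ch)[\eta]_n+C[\theta\eta]_n+Ch.
\end{aligned}\tag{S17}$$

Initially $[\theta]_0,[\theta^2]_0\le C$ and $[\eta]_0,[\theta\eta]_0\le C\delta$. The first two lines give $[\theta^2]_n\le C(\lambda^{-3n/2}+h)$ and $[\theta\eta]_n\le C\lambda^{n/2}\delta$. We insert these in the last two lines, sum the geometric series, and use $h\le\delta\le\lambda^{-n}$. The result is

$$[\theta]_n\le C\lambda^{-n},\qquad [\eta]_n\le C\lambda^n\delta.\tag{S18}$$

Next we bound the error made by inserting the cutoffs. Since $(1-c\circ\mathcal P)c$ is a multiple of $\eta$, we have $\|(1-\hat c)\varphi_{k+1}\|\le C[\eta]_k+Ch$. Therefore

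$$\|\mathcal U^n\varphi_0-\varphi_n\|=\Big\|\sum_{k=0}^{n-1}\mathcal U^{n-k}(1-\hat c)\varphi_k\Big\|\le C\lambda^n\delta.\tag{S19}$$

Finally, let $s(x)$ be smooth and monotonic, equal to $(x-x_*)/L_0$ for $|x-x_*|\le L_0$, and constant far away. The function $(s\circ\mathcal P)c$ vanishes on $\theta=0$, so it is a smooth multiple of $\theta$. Hence $[s]_n\le C\lambda^{-n}$.

For $R\le\lambda^n$, Chebyshev's inequality bounds the norm of the part of $\varphi_n$ outside $|x-x_*|\le R\lambda^{-n}L_0$ by $C/R$. By Eqs. (S16) and (S19), the true state $\mathcal U^n\mathcal U_0\psi$ lies outside this window with probability at most

$$\left(\epsilon_1+C\lambda^n\delta+C/R\right)^2.\tag{S20}$$

Choose $\epsilon_1=\sqrt\epsilon/3$. Then take $R$ large enough, and $\lambda^n\delta$ small enough, that the other two terms are also at most $\sqrt\epsilon/3$. Absorbing the fixed number of capture cycles into the constant proves Eq. (9).

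If the left mirror is not shaped, the origin is still a saddle with stable curve $\eta=0$. By the stable manifold theorem, its unstable curve is a smooth graph $\theta=\theta_{\rm u}(\eta)$. After the area-preserving substitution $\theta\to\theta-\theta_{\rm u}(\eta)$, the argument up to Eq. (S19) is unchanged. Now $(s\circ\mathcal P)c$ is a smooth combination of $\theta$ and $\eta$, so $[s]_n\le C(\lambda^{-n}+\lambda^n\delta)$. This is of order $\sqrt\delta$ when $\lambda^n\sim\delta^{-1/2}$.

### 3.4 Optimality

The cavity modes near $E_0$ are spaced by $2\pi\hbar/T$, so an energy window of width $\delta E_0$ contains a number $\mathcal N$ of modes proportional to $\delta N$. Their uniform mixture has a density matrix with largest eigenvalue $1/\mathcal N$, and unitary evolution preserves this eigenvalue. No site of the band can then ever have occupation probability above $1/\mathcal N$. Holding a fraction $1-\epsilon$ of the atoms requires at least $(1-\epsilon)\mathcal N$ sites, which is a length of order $\delta L_0$. Equation (9) attains this bound up to a constant factor.
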